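\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prob}[Thm]{Problem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{EG}[Thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title[Counting Newton maps]{Counting Newton maps and the degrees of multiplier maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A general rational map of degree $d$ is determined up to finitely many choices by the multipliers of $2d-2$ suitable cycles. We compute the number of choices, in every degree and for all periods, when the multipliers at the fixed points are among those prescribed. The formula comes from an exact count of Newton maps with periodic critical points. The method also gives the total mass of the bifurcation measure on the space of Newton maps.
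\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The moduli space $M_d$ of rational self-maps of $\PP^1$ of degree $d$ has dimension $2d-2$, and the multipliers of cycles are natural multivalued functions on it. For $\bn=(n_1,\dots,n_{2d-2})$, let $M_d(\bn)$ be the variety of conjugacy classes of tuples $(f,C_1,\dots,C_{2d-2})$, where the $C_i$ are distinct cycles of $f$, of exact periods $n_i$, with multipliers different from $1$. The multipliers define a morphism
$$\Lambda_\bn:M_d(\bn)\lra\CC^{2d-2}.$$
We write $\delta_d(\bn)$ for the number of points in a general fiber.

This number has a second meaning. The preimage of the unit polydisc $\DD^{2d-2}$ is a union of hyperbolic components, said to be of \emph{disjoint type}, and $\delta_d(\bn)$ counts these components, with their attracting cycles labelled. In this paper we determine $\delta_d(\bn)$ whenever $d$ of the periods are equal to $1$.

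\subsection{Problems}
The basic question is the following.

\begin{Prob}\label{prob degree}
Compute $\delta_d(\bn)$.
\end{Prob}

For $d=2$ the hyperbolic components were counted by Kiwi and Rees \cite{KR}. For $d\geq3$ much less is known. Gorbovickis \cite{Gor} showed that $\delta_d(\bn)>0$ under mild conditions on the periods. Hutz and Tepper \cite{HT} studied periods one and two in degree three by elimination. Intersection theory on compactifications of $M_d$ has been developed by Schmitt \cite{Sch} and Gotou \cite{Got}, and gives upper bounds for degrees of multiplier maps. Gauthier, Okuyama and Vigny \cite{GOV} found the asymptotic number of components when all the periods tend to infinity. The constant in their formula is the total mass of the bifurcation measure, which they evaluate for $d=2$. The theorems of McMullen \cite{McM} and of Ji and Xie \cite{JX} concern the multipliers of all cycles at once, and do not determine $\delta_d(\bn)$. We are not aware of any previously known nonzero value with $d\geq4$.

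From now on $d\geq3$, and we put
$$e:=d-2.$$
By the holomorphic index formula, the multipliers at $d$ of the fixed points determine the one at the last. Hence at most $d$ of the $n_i$ can be $1$ if $\delta_d(\bn)\ne0$, and having $d$ of them equal to $1$ amounts to prescribing the multipliers at all the fixed points. In this case the fiber of $\Lambda_\bn$ over the origin consists of \emph{Newton maps}
$$N_p(z)=z-\frac{p(z)}{p'(z)}$$
of polynomials $p$ with $d$ simple roots. The critical points of $N_p$ are the roots of $p$, which are fixed, and the $e$ roots of $p''$, which are called \emph{free}.

A \emph{marked polynomial} is a tuple $(p,c_1,\dots,c_e)$, where $p$ is monic of degree $d$, the sum of its roots is zero, and
$$p''(z)=d(d-1)\prod_{j=1}^e(z-c_j).$$
Let $V$ be the variety of marked polynomials with discriminant $1$. After an affine change of variable, every polynomial with simple roots is proportional to one occurring in $V$. The changes of variable which remain are the rotations $z\mapsto\zeta z$ with $\zeta^{d(d-1)}=1$.

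A \emph{periodic portrait} is a finite set $\cP$, together with a permutation $\varphi$ and elements $\xi_1,\dots,\xi_e\in\cP$, not necessarily distinct, such that every cycle of $\varphi$ contains some $\xi_j$. A point of $V$ \emph{realizes} $\cP$ if there is an injection $\iota:\cP\to\PP^1$ with
\begin{equation}\label{equivariant}
\iota\circ\varphi=N_p\circ\iota,\qquad \iota(\xi_j)=c_j\quad(1\leq j\leq e).
\end{equation}

\begin{Prob}\label{prob Newton}
Count the points of $V$ which realize a given periodic portrait.
\end{Prob}

Postcritically finite Newton maps have been classified combinatorially, by Tan Lei \cite{Tan} in degree three and by Lodge, Mikulich and Schleicher \cite{LMS} in general. The general classification is in terms of graphs with dynamics, and it does not come with an enumeration.

\subsection{Results}
Let
$$\nu_d(n)=\sum_{k\mid n}\mu(n/k)\,d^k$$
be the number of points of exact period $n$ of the shift on $\Sigma_d=\{1,\dots,d\}^\NN$. Our first result solves Problem \ref{prob Newton}.

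\begin{Thm}\label{Newton Thm}
Let $\cP$ be a periodic portrait with $m_n$ cycles of length $n$. The number of points of $V$ which realize $\cP$ is
\begin{equation}\label{count}
\prod_{n\geq1}\ \prod_{i=0}^{m_n-1}\bigl(\nu_d(n)-in\bigr).
\end{equation}
This is the number of equivariant embeddings of $(\cP,\varphi)$ in $\Sigma_d$.
\end{Thm}

In particular, the answer does not depend on how the critical points are distributed along the cycles. The shift has at least $d$ cycles of every period, while $\cP$ has at most $d-2$ cycles in all. Hence \eqref{count} is positive.

\begin{Cor}
Every periodic portrait is realized by a Newton map. In particular, for any $n_1,\dots,n_e\geq2$ there is a polynomial of degree $d$ for which Newton's method has $e$ distinct superattracting cycles with these periods.
\end{Cor}

That Newton's method can have $d-2$ attracting cycles besides the roots was shown by Hurley \cite{Hur}.

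The main result of the paper is the following case of Problem \ref{prob degree}.

\begin{Thm}\label{Main Thm}
Let $\bn=(n_1,\dots,n_e,1,\dots,1)$, with $d$ entries equal to $1$ and with $n_1,\dots,n_e\geq2$. For $n\geq 2$, let $m_n$ be the number of $j$ with $n_j=n$. Then
$$\delta_d(\bn)=(d-2)!\ \prod_{n\geq2}\ \prod_{i=0}^{m_n-1}\bigl(\nu_d(n)-in\bigr).$$
Moreover, $\Lambda_\bn^{-1}(\DD^{2d-2})$ has exactly this many connected components, and every point of $\DD^{2d-2}$ has exactly this many preimages.
\end{Thm}

For example, prescribe general multipliers at the fixed points and at $d-2$ cycles of period two. The number of solutions is
$$(d-2)!\prod_{i=0}^{d-3}\bigl(d(d-1)-2i\bigr),$$
which is $6$, $240$, $34560$ for $d=3,4,5$.

Our last result concerns the limit of large periods. Polynomials with $d$ labelled simple roots, up to scalars and affine changes of variable, are parametrized by $M_{0,d+1}$. Let $L:M_{0,d+1}\to\mathbb R$ be the Lyapunov exponent of $N_p$ with respect to its measure of maximal entropy. We normalize $dd^c$ so that $dd^c\log|z|$ is the unit mass at the origin. The \emph{bifurcation measure} of the family is $(dd^cL)^{d-2}$, see \cite{BB}.

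\begin{Thm}\label{mass Thm}
The bifurcation measure of the family of Newton maps has total mass
$$\int_{M_{0,d+1}}(dd^cL)^{d-2}=(d-2)!.$$
\end{Thm}

We do not solve Problem \ref{prob degree} when fewer than $d$ periods are equal to $1$, nor do we compute the mass of the bifurcation measure on all of $M_d$. The obstacle is described in \S\ref{fewer}.

The proofs use a very small compactification. When roots of $p$ collide, we do not let the sphere bubble, and allow the Newton map to acquire a base point instead. The parameter space is then a weighted projective space. In \S2 we write the critical orbit relations as equations with no common zero on its boundary, so that B\'ezout's theorem applies with no correction term. In \S3 we show that all solutions are simple. The theorems are deduced in \S4 and \S5.

Several of the ingredients are known. For the iteration of polynomials, B\'ezout's theorem is combined with transversality in \cite{FG}. The transversality argument is the infinitesimal form of Thurston rigidity \cite{DH}, as developed by Epstein, see \cite{BE}. Excluding a degeneration by counting critical points of the limit is an idea of Epstein \cite{Eps}, which Nie and Pilgrim \cite{NP} applied to Newton maps in order to bound hyperbolic components. The cutoff argument in \S5 follows Gauthier and Vigny \cite{GV}.

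\section{Newton maps with base points}

\subsection{The space of marked polynomials}
Let $W$ be the space of all marked polynomials, multiple roots being allowed. A point of $W$ is determined by $p'(0)$, $p(0)$, and $c_1,\dots,c_e$, subject only to $\sum c_j=0$. Thus $W\cong\CC^{d-1}$. The group $\CC^*$ acts by
$$t\cdot(p(z),c_1,\dots,c_e)=(t^dp(z/t),tc_1,\dots,tc_e),$$
with weights
\begin{equation}\label{weights}
(\underbrace{1,\dots,1}_{d-3},\,d-1,\,d).
\end{equation}
The origin of $W$ corresponds to $p=z^d$. If $x_1,\dots,x_d$ are the roots of $p$, the discriminant $\Delta=\prod_{i<k}(x_i-x_k)^2$ is a polynomial on $W$ of weight $d(d-1)$. Note that this is the product of the weights \eqref{weights}. By Euler's relation, the hypersurface $V=\{\Delta=1\}$ is smooth, of dimension $e$.

We use B\'ezout's theorem in its weighted affine form. Let $\Phi_1,\dots,\Phi_{d-1}$ be polynomials on $W$ of positive weighted degrees $D_1,\dots,D_{d-1}$, whose terms of top weight have no common zero except the origin. Then the $\Phi_i$ have finitely many common zeros, and their number, counted with multiplicities, is
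\begin{equation}\label{Bezout}
\frac{D_1\cdots D_{d-1}}{d(d-1)}.
\end{equation}

\subsection{Iteration}
For every point of $W$ we denote by $N=N_p$ the rational map $z-p/p'$, with common factors cancelled. We have
\begin{equation}\label{derivative}
N'=\frac{pp''}{(p')^2},\qquad N(z)\sim\frac{d-1}{d}\,z\quad(z\to\infty).
\end{equation}
The fixed points of $N$ are $\infty$ and the roots of $p$. A root of multiplicity $k$ has multiplier $1-1/k$. If $\Delta\neq0$, then $N$ has degree $d$, and its ramification divisor is the divisor of zeros of $pp''$.

To iterate in families we do not cancel common factors. Let $p(X,Y)$ and $p'(X,Y)$ be the homogenizations of $p$ and $p'$, of degrees $d$ and $d-1$, and put
$$F(X,Y)=\bigl(Xp'(X,Y)-p(X,Y),\ Yp'(X,Y)\bigr).$$
This is a lift of $N$ to $\CC^2$, whose base points are the multiple roots of $p$. Define polynomials on $W$ by
$$(X_{j,a},Y_{j,a})=F^{a}(c_j,1),\qquad a\geq0.$$
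If $X$ and $Y$ have weights $D$ and $D-1$, then the components of $F(X,Y)$ have weights $dD$ and $dD-1$. Hence
\begin{equation}\label{XY weights}
X_{j,a}\ \text{has weight}\ d^a,\qquad Y_{j,a}\ \text{has weight}\ d^a-1.
\end{equation}
Where $\Delta\ne0$, the vector $(X_{j,a},Y_{j,a})$ is nonzero and represents $N^a(c_j)$.

\subsection{The equations of a portrait}
Let $\cP$ be a periodic portrait. We define a permutation $\pi$ of $\{1,\dots,e\}$ and integers $a_j\geq0$, one cycle of $\cP$ at a time. Given a cycle of length $n$, choose a point $y$ on it, and list the markings which it carries as
$$\xi_{j_i}=\varphi^{k_i}(y),\qquad 0\leq k_1\leq\dots\leq k_s<n.$$
For $i<s$ put $\pi(j_i)=j_{i+1}$ and $a_{j_i}=k_{i+1}-k_i$. Put $\pi(j_s)=j_1$ and $a_{j_s}=n+k_1-k_s$. The sum of the $a_j$ over this cycle of $\pi$ is $n$. In particular it is positive, and
\begin{equation}\label{sum a}
\sum_{j=1}^ea_j=|\cP|.
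\end{equation}
The \emph{equations of} $\cP$ are
\begin{equation}\label{E}
E_j:=X_{j,a_j}-c_{\pi(j)}Y_{j,a_j},\qquad 1\leq j\leq e.
\end{equation}
By \eqref{XY weights}, $E_j$ has weight $d^{a_j}$. Let $Z(\cP)\subset V$ be the subscheme which they define.

A point of $V$ lies in $Z(\cP)$ if and only if $N^{a_j}(c_j)=c_{\pi(j)}$ for all $j$. This is equivalent to the existence of a map $\iota:\cP\to\PP^1$, not necessarily injective, which satisfies \eqref{equivariant}. Such a map is unique.

\subsection{The discriminant locus}
If the orbit of $c_j$ meets a base point before time $a_j$, then $E_j$ vanishes for a trivial reason. We show that, in spite of this, the $E_j$ cannot all vanish at a degenerate point. We use Fatou's theorem in the following form \cite[Lemma 8.5]{Mil}: if a rational map of degree at least two has a fixed point $x$ with multiplier $0<|\lambda|<1$, then it has a critical point whose orbit converges to $x$ without reaching it.

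\begin{Lemma}\label{trapped}
Consider a nonzero point of $W$ at which $\Delta=0$.

$(i)$ Some $c_j$ has an infinite orbit under $N$.

$(ii)$ If $c_j$ has an infinite orbit, then $Y_{j,a}\neq0$ and $X_{j,a}/Y_{j,a}=N^a(c_j)$ for all $a\geq 0$.
\end{Lemma}

\begin{proof}
An infinite orbit contains no fixed point, so it avoids $\infty$ and the roots of $p$. It also avoids the other zeros of $p'$, since these are mapped to $\infty$. Part $(ii)$ follows by induction on $a$.

The roots of $p$ have sum zero and $p\neq z^d$, so $p$ has at least two distinct roots. Thus $N$ has at least three fixed points. It is not the identity, so its degree is at least two. A multiple root of $p$ is a fixed point with multiplier in $(0,1)$. By Fatou's theorem, $N$ has a critical point $c$ with an infinite orbit. We have just seen that $c$ is finite and $p(c)p'(c)\neq0$. By \eqref{derivative} we get $p''(c)=0$, so $c$ is one of the $c_j$.
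\end{proof}

\begin{Prop}\label{length}
The polynomials $E_1,\dots,E_e,\Delta$ have no common zero in $W$ except the origin. The scheme $Z(\cP)$ is finite, of length $d^{|\cP|}$.
\end{Prop}

\begin{proof}
Suppose that there is a common zero other than the origin, and choose $c_j$ with an infinite orbit. By Lemma \ref{trapped}$(ii)$, the equation $E_j=0$ says that $c_{\pi(j)}=N^{a_j}(c_j)$. Hence $c_{\pi(j)}$ has an infinite orbit as well, and we may repeat the argument. After going once around the cycle of $\pi$ through $j$, we obtain $N^n(c_j)=c_j$ with $n>0$. This is a contradiction.

We may therefore apply \eqref{Bezout} to $E_1,\dots,E_e,\Delta-1$. The weight of $\Delta$ cancels the denominator, and the length is $\prod_jd^{a_j}=d^{|\cP|}$ by \eqref{sum a}.
\end{proof}

\section{Transversality}

\subsection{Overview}
This section is devoted to the following statement.

\begin{Prop}\label{reduced}
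For every periodic portrait $\cP$, the scheme $Z(\cP)$ is reduced.
\end{Prop}

We need it also at points where several $c_j$ coincide with each other or with a root of $p$, so we give the argument in full.

Fix $w\in Z(\cP)$, and let $\dot w\in W$ be a vector annihilated by the differentials of $E_1,\dots,E_e,\Delta$ at $w$. We must show that $\dot w=0$. A subscript or argument $s$ refers to the point $w+s\dot w$, and a dot denotes the derivative at $s=0$.

\subsection{The motion of the critical cycles}
At $w$ all the $c_j$ are periodic. Let $S$ be the union of their cycles and of the roots of $p$. This is a finite subset of $\CC$ which is permuted by $N$. It contains all the critical points, hence also all the critical values.

Every cycle in $S$ is superattracting. By the implicit function theorem, each $x\in S$ continues to a periodic point of $N_s$. Let $\tau(x)$ be its velocity. Then
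\begin{equation}\label{cocycle}
\tau(N(x))=\dot N(x)+N'(x)\tau(x).
\end{equation}
The roots of $p_s$ are fixed by $N_s$, so $\dot x_i=\tau(x_i)$.

\begin{Lemma}\label{motion}
$(i)$ We have $\dot c_j=\tau(c_j)$ for all $j$.

$(ii)$ For $x\in S$, the function $\bigl(\tau(N(x))-\dot N(z)\bigr)/N'(z)$ is holomorphic at $z=x$, with value $\tau(x)$.
\end{Lemma}

\begin{proof}
At $w$ we have $Y_{j,a_j}\neq0$. So the assumption on $\dot w$ gives
$$N_s^{a_j}(c_j(s))=c_{\pi(j)}(s)+O(s^2).$$
Composing these relations along a cycle of $\pi$, we get $N_s^n(c_j(s))=c_j(s)+O(s^2)$ with $n>0$. The function $N^n(z)-z$ has derivative $-1$ at $c_j$. Hence $c_j(s)$ agrees to first order with the continuation of the periodic point $c_j$. This proves $(i)$.

Let $m\geq0$ be the order of vanishing of $N'$ at $x$. Since $p'(x)\ne0$, by \eqref{derivative} we can write near $x$
$$N_s'(z)=u_s(z)\prod_{i=1}^m(z-y_i(s)).$$
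Here $u_0(x)\neq0$, and each $y_i(s)$ is a root of $p_s$ or one of the $c_j(s)$, with $y_i(0)=x$. All the $y_i$ have velocity $\tau(x)$. Differentiating in $s$ and in $z$ gives
$$\dot N'+\tau(x)N''=O\bigl((z-x)^m\bigr).$$
We integrate, using \eqref{cocycle} for the constant term:
$$\dot N+\tau(x)N'=\tau(N(x))+O\bigl((z-x)^{m+1}\bigr).$$
Dividing by $N'$ proves $(ii)$.
\end{proof}

\subsection{Quadratic differentials}
Let $Q$ be the space of holomorphic functions on $\CC\setminus S$ which are integrable for the area measure. It consists of the functions
\begin{equation}\label{Q}
q(z)=\sum_{x\in S}\frac{r_x}{z-x},\qquad \sum_{x\in S}r_x=\sum_{x\in S}xr_x=0.
\end{equation}
For $q\in Q$ put
$$(N_*q)(y)=\sum_{N(z)=y}\frac{q(z)}{N'(z)^2}.$$
This function is holomorphic on $\CC\setminus S$. For every measurable $U\subset\CC$, a change of variables gives
\begin{equation}\label{contraction}
\int_U|N_*q|\leq\int_{N^{-1}(U)}|q|.
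\end{equation}
In particular $N_*$ is an endomorphism of $Q$.

\begin{Lemma}\label{invertible}
The endomorphism $1-N_*$ of $Q$ is invertible.
\end{Lemma}

\begin{proof}
Suppose that $N_*q=q$. Let $D$ be a small disc around a root of $p$, with $N(\overline D)\subset D$. Applying \eqref{contraction} to $U=\CC\setminus D$, we find that the integral of $|q|$ over $N^{-1}(D)\setminus\overline D$ is zero. This set is open and nonempty, so $q=0$. Since $Q$ has finite dimension, the Lemma follows.
\end{proof}

\begin{Lemma}\label{invariant}
The linear form $\ell(q)=\sum_{x\in S}\tau(x)\Res_xq$ on $Q$ satisfies $\ell\circ N_*=\ell$.
\end{Lemma}

\begin{proof}
Extend $\tau$ to a smooth function on $\CC$ with compact support, constant near each point of $S$, and put
$$\sigma=\frac{\tau\circ N-\dot N}{N'}.$$
By Lemma \ref{motion}$(ii)$, $\sigma$ is holomorphic near $S$ and agrees with $\tau$ on $S$. Near $\infty$ and near the poles of $N$ we have $\tau\circ N=0$, so that
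$$\sigma=\frac{\dot p\,p'-p\,\dot p'}{pp''}.$$
This is holomorphic at the finite poles of $N$, which are not in $S$. It is bounded near $\infty$, because $\deg\dot p\leq d-2$. Thus $\sigma$ is smooth and bounded on $\CC$, and holomorphic near $\infty$.

Write $\bar\partial=\partial/\partial\bar z$. Since $q=O(z^{-3})$ at infinity, Stokes' theorem gives
$$\int_\CC q\,\bar\partial\sigma=-\pi\ell(q)=\int_\CC q\,\bar\partial\tau\qquad\text{for all }q\in Q.$$
On the other hand, $\bar\partial\sigma=\bigl((\bar\partial\tau)\circ N\bigr)\,|N'|^2/(N')^2$. Changing variables,
$$\int_\CC q\,\bar\partial\sigma=\int_\CC(N_*q)\,\bar\partial\tau.$$
Hence $\ell(q)=\ell(N_*q)$.
\end{proof}

\subsection{Proof of Proposition \ref{reduced}}
By Lemmas \ref{invertible} and \ref{invariant} we have $\ell=0$. In view of \eqref{Q}, there are constants $A$ and $B$ with $\tau(x)=A+Bx$ for all $x\in S$. In particular $\dot x_i=A+Bx_i$. The roots of $p_s$ have sum zero, so $A=0$. Then $0=\dot\Delta=d(d-1)B$, so $B=0$. Hence $\dot p=0$, and $\dot c_j=0$ for all $j$ by Lemma \ref{motion}$(i)$. Therefore $\dot w=0$. \qed

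\section{Proofs of Theorems \ref{Newton Thm} and \ref{Main Thm}}

\subsection{Comparison with the shift}
Let $R(\cP)$ be the number of points of $V$ which realize $\cP$. Let $R'(\cP)$ be the number of equivariant injections of $(\cP,\varphi)$ into $\Sigma_d$.

The quotient of $\cP$ by a $\varphi$-invariant equivalence relation is again a periodic portrait. An equivariant map defined on $\cP$ factors uniquely as the projection to such a quotient $\cQ$, followed by an injection. By Propositions \ref{length} and \ref{reduced}, the set $Z(\cP)$ has $d^{|\cP|}$ elements. The number of equivariant maps $\cP\to\Sigma_d$ is also $d^{|\cP|}$, since the $n$-th iterate of the shift has $d^n$ fixed points. Therefore
$$\sum_\cQ R(\cQ)=d^{|\cP|}=\sum_\cQ R'(\cQ),$$
where both sums run over the $\varphi$-invariant equivalence relations on $\cP$. All terms other than $\cQ=\cP$ have $|\cQ|<|\cP|$. By induction on $|\cP|$ we conclude that $R(\cP)=R'(\cP)$.

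To compute $R'(\cP)$, choose a point on each cycle of $\cP$. A chosen point on a cycle of length $n$ must be sent to a point of exact period $n$. If $i$ cycles of that length have already been placed, there are $\nu_d(n)-in$ possibilities. This gives \eqref{count}, and proves Theorem \ref{Newton Thm}. \qed

\begin{EG}
$(i)$ Let $d=3$, and let $c_1$ have period two. The theorem gives $6$ points of $V$. They form a single orbit under the rotations, that of the familiar example $z^3-2z+2$.

$(ii)$ Let the $c_j$ be distinct fixed points, so that $p''$ divides $p$. The theorem gives $d!/2$ points of $V$. The polynomial solution of degree $d$ of
$$(1-z^2)p''+d(d-1)p=0$$
has $d(d-1)$ normalizations, $(d-2)!$ markings, and one nontrivial symmetry. It therefore accounts for all of them.

$(iii)$ Let $d=4$, and let $c_1$ have period two. If we place its cycle at $\{0,1\}$, with $c_1=0$ and $c_2=c$, then
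$$p=z^4-2cz^3+(4c-3)(z-1).$$
The equation $N^2(c)=c$ has degree $16$ in $c$. Among its solutions are $c=0$, $c=1$, and the four roots of $c^4-4c^2+7c-3$, for which $c$ is fixed. Ten solutions remain, in agreement with the $12\cdot10$ points of $V$ given by the theorem, taken modulo the $12$ rotations.
\end{EG}

\subsection{The central fiber}
Let $\bn$ be as in Theorem \ref{Main Thm}. A point of $M_d(\bn)$ is given by a map $f$, cycles $C_1,\dots,C_e$ of periods $n_1,\dots,n_e$, and fixed points $x_1,\dots,x_d$. Since $d\geq3$, such data have no automorphisms. The $x_i$ are simple fixed points, so $f$ has exactly one more fixed point, which is also simple. We place it at $\infty$.

Let $\cP_\bn$ be the portrait consisting of $e$ disjoint cycles, the $j$-th of which has length $n_j$ and carries the marking $\xi_j$.

\begin{Lemma}\label{central}
The fiber $\Lambda_\bn^{-1}(0)$ has $(d-2)!\,R(\cP_\bn)$ points.
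\end{Lemma}

\begin{proof}
Take a point of the fiber. The function $1/(z-f(z))$ has simple poles with residue $1$ at the $x_i$, and no other finite pole. It vanishes at $\infty$, since the multiplier there is not $1$. Hence it equals $p'/p$ for $p=\prod(z-x_i)$, that is, $f=N_p$.

Each of the $2d-2$ marked cycles contains a critical point. As $f$ has only $2d-2$ critical points, each marked cycle contains exactly one, and it is simple. Let $c_j$ be the critical point on $C_j$. Then $c_1,\dots,c_e$ are the roots of $p''$. After an affine change of variable we obtain a point of $V$ which realizes $\cP_\bn$, together with a labelling of the roots of $p$.

Conversely, each of these $d!\,R(\cP_\bn)$ labelled realizations gives a point of the fiber. Two of them give the same point exactly when they differ by one of the $d(d-1)$ rotations. The rotations act freely, because some labelled root is nonzero.
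\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{Main Thm}}
Let $M_d^{\mathrm{fm}}$ be the moduli space of rational maps of degree $d$ with all fixed points marked. A map with $2d-2$ attracting cycles is hyperbolic, since each of these cycles attracts a critical point. We use the standard parametrization of the corresponding components, which is obtained by quasiconformal surgery (see \cite[\S9]{MilH} and \cite{GOV}): \emph{if $H\subset M_d^{\mathrm{fm}}$ is a hyperbolic component whose maps have $2d-2$ attracting cycles, then these cycles can be labelled continuously on $H$, and their multipliers define a biholomorphism $H\to\DD^{2d-2}$.}

Forgetting $C_1,\dots,C_e$ gives a map $M_d(\bn)\to M_d^{\mathrm{fm}}$. It exhibits $\Lambda_\bn^{-1}(\DD^{2d-2})$ as a disjoint union of copies of such components $H$, one for each admissible labelling of the attracting cycles. So $\Lambda_\bn$ maps each connected component of $\Lambda_\bn^{-1}(\DD^{2d-2})$ biholomorphically onto $\DD^{2d-2}$. The number of components, and the number of points in each fiber over the polydisc, are therefore equal to the cardinality of $\Lambda_\bn^{-1}(0)$.

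The polydisc meets every nonempty Zariski open subset of $\CC^{2d-2}$, so this cardinality is $\delta_d(\bn)$. Its value is given by Lemma \ref{central} and Theorem \ref{Newton Thm}. \qed

\section{Proof of Theorem \ref{mass Thm}}

\subsection{Overview}
We work on $V$. The bifurcation measure will be written as a limit of smooth forms whose masses are computed by Proposition \ref{length}. Since $V$ is not compact, we first need an estimate which shows that no mass is lost in the limit.

\subsection{Continuity of the mass}
Put $\rho(w)=\log(2+\|w\|^2)$. This is a positive smooth plurisubharmonic exhaustion of $V$. Since $V$ is algebraic, $K:=\int_V(dd^c\rho)^e$ is finite. Products of currents with continuous potentials are taken in the sense of Bedford and Taylor.

\begin{Lemma}\label{mass Lemma}
Let $u_1,\dots,u_e$ and $v_1,\dots,v_e$ be continuous plurisubharmonic functions on $V$, with $|u_j|,|v_j|\leq C\rho$ and $|u_j-v_j|\leq\varepsilon\rho$. Then the two integrals below are finite, and
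$$\Bigl|\int_V\bigwedge_{j}dd^cu_j-\int_V\bigwedge_jdd^cv_j\Bigr|\leq2e\,\varepsilon\,(2C)^{e-1}K.$$
\end{Lemma}

\begin{proof}
Let $\Theta$ be a product of $e-1$ currents of the form $dd^c\psi$, with $\psi$ continuous and plurisubharmonic. For $R>0$ put
$$\chi_R=\frac{\max(\rho,R)-\rho}{R}.$$
This function is supported on the compact set $\{\rho\leq R\}$, and increases to $1$ as $R\to\infty$. The signed measure $dd^c\chi_R\wedge\Theta$ has total mass zero, and it is bounded below by $-R^{-1}dd^c\rho\wedge\Theta$. Its total variation is therefore at most $2R^{-1}\int_Vdd^c\rho\wedge\Theta$.

Let $u,v$ be continuous and plurisubharmonic, with $|u-v|\leq\eta\rho$. Integrating by parts, we get
\begin{equation}\label{cutoff}
\Bigl|\int_V\chi_R\,dd^c(u-v)\wedge\Theta\Bigr|=\Bigl|\int_V(u-v)\,dd^c\chi_R\wedge\Theta\Bigr|\leq2\eta\int_Vdd^c\rho\wedge\Theta.
\end{equation}

Take first $v=0$ and $\eta=C$, and let $R\to\infty$. By induction on $k$, a product of $k$ currents chosen among the $dd^cu_j$ and $dd^cv_j$ with $(dd^c\rho)^{e-k}$ has mass at most $(2C)^kK$. Now replace the $u_j$ by the $v_j$ one at a time, applying \eqref{cutoff} with $\eta=\varepsilon$ at each step.
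\end{proof}

\subsection{The currents of the free critical points}
The coefficients of $F$ are regular functions on $V$, and the resultant of its two components does not vanish on $V$. Hence $X^{2d-1}$ and $Y^{2d-1}$ lie in the ideal generated by these components in $\CC[V][X,Y]$. Regular functions have polynomial growth, so there is a constant $C_0$ with
$$\bigl|\log\|F(X,Y)\|-d\log\|(X,Y)\|\bigr|\leq C_0\rho$$
for all $(X,Y)\ne0$. Summing a geometric series, we see that the limit
$$G_j=\lim_{a\to\infty}d^{-a}\log\|(X_{j,a},Y_{j,a})\|$$
exists, with error $O(d^{-a}\rho)$. It is continuous and plurisubharmonic, and $G_j=O(\rho)$. Put $T_j=dd^cG_j$.

\begin{Prop}\label{mixed}
We have $T_j\wedge T_j=0$ for all $j$, and
$$\int_VT_1\wedge\dots\wedge T_e=1.$$
\end{Prop}

\begin{proof}
For $a\geq1$ consider the morphisms and functions
$$g_{j,a}=N^a(c_j)-c_j:V\lra\PP^1,\qquad u_{j,a}=d^{-a}\log\|(X_{j,a}-c_jY_{j,a},\,Y_{j,a})\|.$$
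If $\omega$ is the Fubini--Study form of mass one, then $dd^cu_{j,a}=d^{-a}g_{j,a}^*\omega$. The substitution $(X,Y)\mapsto(X-c_jY,Y)$ changes the logarithm of the norm by $O(\rho)$. So there is a constant $C_1$, independent of $a$, with
\begin{equation}\label{approx}
|u_{j,a}-G_j|\leq C_1d^{-a}\rho.
\end{equation}
In particular $u_{j,a}\to G_j$ locally uniformly. Since $\omega\wedge\omega=0$, we get $T_j\wedge T_j=0$.

The fiber of $(g_{1,a},\dots,g_{e,a}):V\to(\PP^1)^e$ over $(y_1,\dots,y_e)\in\CC^e$ is defined in $W$ by
$$X_{j,a}-(c_j+y_j)Y_{j,a}=0\quad(1\leq j\leq e),\qquad\Delta-1=0.$$
By \eqref{XY weights}, the terms of top weight are $\Delta$ and the equations \eqref{E} of the portrait with $e$ disjoint cycles of length $a$. By Proposition \ref{length} and \eqref{Bezout}, the fiber has length $d^{ae}$. It follows that
$$\int_V\bigwedge_jdd^cu_{j,a}=d^{-ae}\int_V\bigwedge_jg_{j,a}^*\omega=1$$
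for every $a\geq1$. We conclude by \eqref{approx} and Lemma \ref{mass Lemma}.
\end{proof}

\subsection{Conclusion of the proof}
We use DeMarco's formula \cite{DeM}. Consider a holomorphic family of rational maps of degree $d$, with a holomorphic homogeneous lift $F$ and escape rate $G=\lim d^{-a}\log\|F^a\|$. If $\tilde c_1,\dots,\tilde c_{2d-2}$ are holomorphic lifts to $\CC^2\setminus\{0\}$ of its critical points, then
$$dd^cL=\sum_k dd^c\,G(\tilde c_k).$$

Locally on $V$, the roots $x_i$ are holomorphic functions, and $F(x_i,1)=p'(x_i)\cdot(x_i,1)$. Hence $G(x_i,1)=\frac1{d-1}\log|p'(x_i)|$ is pluriharmonic. The formula becomes $dd^cL=T_1+\dots+T_e$, and Proposition \ref{mixed} gives
$$\int_V(dd^cL)^e=e!.$$

Let $\widetilde V\to V$ be the covering of degree $d!$ obtained by labelling the roots. Over a general point of $M_{0,d+1}$ there are $d(d-1)$ normalizations with $\Delta=1$, and $e!$ markings for each of them. So the map $\widetilde V\to M_{0,d+1}$ also has degree $d!$. The function $L$ depends only on the conjugacy class of $N_p$. Since it is continuous, $(dd^cL)^e$ gives no mass to proper subvarieties. The total masses on $V$ and on $M_{0,d+1}$ are therefore equal, and Theorem \ref{mass Thm} follows. \qed

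\subsection{Complements and limits of the method}

\subsubsection{Preperiodic critical points}
For $a_j>b_j\geq0$, the relation $N^{a_j}(c_j)=N^{b_j}(c_j)$ is given by the polynomial $X_{j,a_j}Y_{j,b_j}-X_{j,b_j}Y_{j,a_j}$, of weight $d^{a_j}+d^{b_j}-1$. By Lemma \ref{trapped}, these $e$ polynomials and $\Delta$ vanish simultaneously only at the origin. So the relations have exactly
$$\prod_{j=1}^e\bigl(d^{a_j}+d^{b_j}-1\bigr)$$
solutions in $V$, counted with multiplicities. The multiplicities need no longer be $1$.

\subsubsection{The form of the equations}
It matters that in \eqref{E} the $j$-th equation constrains the forward orbit of $c_j$. One could also place $c_1$ and $c_2$ on the same cycle by requiring $N^n(c_1)=c_1$ and $N^a(c_1)=c_2$. Both of the corresponding polynomials vanish when the orbit of $c_1$ meets a base point early enough, whatever the orbit of $c_2$ may be. The proof of Proposition \ref{length} does not apply to that system.

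\subsubsection{Fewer fixed points}\label{fewer}
In our family every base point is an attracting fixed point of the limit map. If fewer than $d$ fixed points are required to be critical, a base point can appear anywhere, for instance on a repelling cycle of the limit map, and the analogue of Lemma \ref{trapped} fails. One must then expect boundary corrections to B\'ezout's number. For $d=2$ such corrections are computed in \cite{KR}. We have not determined them for $d\geq3$.

\end{document}
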